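\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{Free-by-cyclic groups with infinitely many monodromies of the same rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\thefootnote}{\null}
\maketitle%
\footnote{{\em 2020 Mathematics Subject Classification.} 20E36, 20F65, 20F67.}
\footnote{{\em Key words and phrases.} Free-by-cyclic groups, Thurston norm,
isomorphism problem, splittings over $\Z$.}
\setcounter{footnote}{0}
\renewcommand{\thefootnote}{\arabic{footnote}}

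\begin{abstract}
We show that for every $n\geq 3$ there are infinitely many conjugacy classes in
$\Out(F_n)$ with the same mapping torus. This mapping torus can be hyperbolic
exactly when $n\geq 5$, and we characterize the hyperbolic groups that occur.
\end{abstract}

\section*{Introduction}

Let $F$ be a free group of finite rank $n\geq 2$. The mapping torus
\[
M_\phi=\langle~F,t~|~tgt^{-1}=\phi(g)\text{ for all }g\in F~\rangle
\]
of an automorphism $\phi$ depends only on the conjugacy class of $\phi$ in
$\Out(F)$. We call this conjugacy class a {\em monodromy of rank $n$} of any
group isomorphic to $M_\phi$. One group may have monodromies of infinitely many
different ranks (see, e.g., \cite{MM}). We ask how many it can have in a single
rank. In rank two there are at most two.

\begin{thm}[\cite{BMV}]\label{ranktwo}
If $F$ has rank two, then $M_\phi\cong M_{\phi'}$ if and only if $\phi'$ is
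conjugate to $\phi^{\pm1}$ in $\Out(F)$.
\end{thm}

An example of Dicks, recorded in \cite{BMV}, shows that this statement fails in
rank three. One might still expect the ambiguity to be finite. A hyperbolic
$3$-manifold has only finitely many fibrations with a given fibre, because its
Thurston norm is nondegenerate \cite{Thu}, and $M_\phi$ carries an analogous
seminorm \cite{FK,Kie}. Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta
\cite{JKS} use it to show that $M_\phi$ has only finitely many epimorphisms to
$\Z$ with kernel of rank $n$, provided that it is not an HNN extension over a
(finitely generated free)-by-cyclic subgroup. For these groups they reduce the
isomorphism problem to the conjugacy problem in $\Out(F)$
\cite[Corollary 8.7]{JKS}.

In general there may be infinitely many such epimorphisms, and this case is
left open in \cite{JKS} (see Problem~4 there). Infinitely many epimorphisms need
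not give infinitely many monodromies. For $F\times\Z$, considered in \cite{CaL},
they all differ by automorphisms of the group. The question is whether there are
always only finitely many up to automorphism or, equivalently, whether $M_\phi$
determines $\phi$ up to finitely many conjugacy classes.

We show that the answer is negative in every rank $n\geq 3$
(Theorem~\ref{main}). It is negative for quadratic growth and positive for
linear growth. Among hyperbolic groups it is negative exactly in the ranks
$n\geq 5$, and there the group can be chosen to have finite outer automorphism
group. The hyperbolic examples are easy to write down. If $\lambda$ is a
suitable automorphism of a free group $A$, and $u,v\in A$ are nontrivial, then
the automorphisms
\[
\phi_k|_A=\lambda,\qquad \phi_k(x)=y,\qquad
\phi_k(y)=u\,yx^{-1}y\,\lambda^k(v)\qquad(k\in\Z)
\]
of $A\ast\langle x,y\rangle$ all have the same mapping torus and lie in
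infinitely many conjugacy classes.

For hyperbolic groups we also obtain a necessary and sufficient condition. The
number of monodromies of each rank is finite if and only if the kernel of the
Thurston seminorm is spanned by classes dual to splittings over $\Z$. We do not
have such a criterion for groups that are neither hyperbolic nor of at most
linear growth. The canonical splittings of Andrew, Guerch, Horbez and Wade
\cite{AGHW} may be the right tool for finding one.

The main result is proved in Section~\ref{mainsec}. Section~\ref{exsec} lists
explicit automorphisms, as well as a closed $4$-manifold that fibres over the
circle in infinitely many inequivalent ways with the same fibre.

\section{Monodromies of $M_\phi$}\label{mainsec}

Throughout this section, $G=M_\phi$ is the mapping torus of an automorphism of a
free group of finite rank at least two. Groups act on trees without inversions.
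We identify $H^1(G;\Z)$ with the group of homomorphisms $G\to\Z$. Such a class
is {\em fibred} if it is nonzero and has finitely generated kernel. The kernel
is then free \cite{GMSW}, and it is nonabelian because $G$ is not solvable.

A {\em fibration} is a surjective fibred class $\beta$, and its {\em rank} is
the rank of $\ker\beta$. Conjugation by an element of $\beta^{-1}(1)$ defines a
monodromy of $G$, and all monodromies arise in this way. Two fibrations
$\beta,\beta'$ define the same monodromy if and only if
$\beta'=\beta\circ\sigma$ for some $\sigma\in\Aut(G)$. So we need to count
$\Aut(G)$-orbits of fibrations. The set of fibrations is described by the
following result of Kielak and of Funke and Kielak.

\begin{thm}[\cite{Kie,FK}]\label{polytope}
There is an integral polytope $\Pi\subset H_1(G;\R)$, some of whose vertices are
marked, with the following properties.
\begin{enumerate}
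\item A nonzero class $\beta\in H^1(G;\Z)$ is fibred if and only if its minimum
and its maximum on $\Pi$ are each attained at a single point, and these points
are marked vertices.
\item Let $\|\beta\|=\max_\Pi\beta-\min_\Pi\beta$. If $\beta:G\to\Z$ is
surjective, then $\|\beta\|$ is the first $L^2$-Betti number of $\ker\beta$. In
particular, a fibration $\beta$ has rank $\|\beta\|+1$.
\end{enumerate}
\end{thm}

The function $\|\cdot\|$ on $H^1(G;\R)$ is the Thurston seminorm. We call a
class {\em null} if its seminorm vanishes, i.e., if it is constant on $\Pi$. The
null classes form a rational subspace $N$, and we let $N_\Z=N\cap H^1(G;\Z)$.

\begin{lem}\label{line}
Let $\alpha$ be fibred. A class $\psi\in H^1(G;\Z)$ is null if and only if
$p\alpha+q\psi$ is fibred for all integers $p,q$ with $p>0$.
\end{lem}

\begin{proof}
If $\psi$ is null, then $p\alpha+q\psi$ has the same extreme points on $\Pi$ as
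$\alpha$, and its seminorm is $p\|\alpha\|>0$. So it is fibred. If $\psi$ is not
null, then $\alpha+r\psi$ is minimized at different vertices for $r\gg0$ and for
$r\ll0$. Hence, there is some $r$ for which it is minimized at two vertices.
This $r$ is rational, say $r=q/p$ with $p>0$, and $p\alpha+q\psi$ is not fibred.
\end{proof}

We call $z\in G$ {\em transverse} if no fibred class vanishes on $z$. By
Lemma~\ref{line}, {\em null classes vanish on transverse elements}, since
$\psi(z)\neq0$ would allow us to solve $p\alpha(z)+q\psi(z)=0$ with $p>0$.

Splittings over $\Z$ are one source of transverse elements. The next lemma is
due to Brinkmann \cite[Section 1]{Bri02} (see also \cite{CaL}). We include the
short proof.

\begin{lem}\label{tree}
Suppose that $G$ acts minimally on a tree $T$ with at least one edge, and that
all edge stabilizers are trivial or infinite cyclic. Then each edge stabilizer
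is generated by a transverse element. In particular, $G$ is one-ended, and the
kernel of any fibred class acts on $T$ with trivial edge stabilizers.
\end{lem}

\begin{proof}
Let $K$ be the kernel of a fibred class $\beta$. If $K$ fixed a vertex, then it
would fix all of $T$, being normal, and so it would be cyclic. Hence, $K$ has a
unique minimal invariant subtree. This subtree is $G$-invariant, so it equals
$T$, and $K\backslash T$ is finite because $K$ is finitely generated. The
infinite group $G/K$ acts on this finite graph, so $\beta$ is nonzero on every
edge stabilizer.
\end{proof}

Recall that $\phi$ is {\em atoroidal} if no nontrivial conjugacy class of $F$ is
periodic under $\phi$. This is equivalent to hyperbolicity of $M_\phi$
\cite{BF,Bri00}. It is {\em fully irreducible} if no conjugacy class of
nontrivial proper free factors is periodic. In that case $M_\phi$ does not split
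over $\Z$ \cite{KK,Bri02}, so it fixes a vertex whenever it acts on a tree with
cyclic edge stabilizers.

\subsection{Finitely many monodromies}

\subsubsection{Twists}

Suppose that $G$ is the fundamental group of a finite graph of groups whose
vertices are coloured black and white, with every edge joining vertices of
different colours. Suppose further that each black vertex group $G_v$ has a
central element $z_v$ that is transverse in $G$. A class $\psi\in H^1(G;\Z)$
that vanishes on all white vertex groups and on all $z_v$, for some such
decomposition, will be called a {\em twist class}. The automorphisms in the
following proof are the usual Dehn twists and central transvections.

\begin{prop}\label{twist}
Twist classes are null. If they span $N$, then $G$ has only finitely many
monodromies of each rank.
\end{prop}

\begin{proof}
Let $\psi$ be a twist class and $\beta$ a fibration. After replacing each $z_v$
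by a nonzero power, we have $\beta(z_v)=m$ for some $m>0$ independent of $v$.
Extend classes to the path group of the graph of groups by letting them vanish
on the edges of a maximal tree, and orient each edge away from its black vertex.
Let $\theta$ be the identity on white vertex groups. For a black vertex $v$, an
element $g\in G_v$ and an edge $e$ starting at $v$, let
\[
\theta(g)=z_v^{\psi(g)}g,\qquad \theta(e)=z_v^{\psi(e)}e.
\]
The relations are preserved because $z_v$ is central in $G_v$ and $\psi$
vanishes on edge groups. Since $\psi(z_v)=0$, replacing $\psi$ by $-\psi$ gives
an inverse. So $\theta$ restricts to an automorphism of $G$, and
\begin{equation}\label{shift}
\gamma\circ\theta=\gamma+m\psi\quad\text{whenever $\gamma(z_v)=m$ for all $v$.}
\end{equation}
In particular, $\|\beta+km\psi\|=\|\beta\circ\theta^k\|=\|\beta\|$ for all $k$,
so $\psi$ is null.

Null classes vanish on the $z_v$, so \eqref{shift} applies to all
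$\gamma\in\beta+N_\Z$. If twist classes span $N$, it follows that the
translations of $\beta+N_\Z$ by a finite index subgroup of $N_\Z$ are induced by
automorphisms of $G$. Hence, $\beta+N_\Z$ meets only finitely many
$\Aut(G)$-orbits. Finally, $\|\cdot\|$ induces a norm on $H^1(G;\R)/N$, in which
the integral classes form a lattice. So the fibrations of a given rank lie in
finitely many cosets of $N_\Z$.
\end{proof}

\subsubsection{At most linear growth}

\begin{prop}\label{linear}
If $\phi$ has finite order in $\Out(F)$ or grows linearly, then $G$ has only
finitely many monodromies of each rank.
\end{prop}

\begin{proof}
We show that every $\psi\in N_\Z$ is a twist class. First note that an element
$z\neq1$ that centralizes a nonabelian subgroup $B$ of $F$ is transverse.
Indeed, the kernel of a fibred class is free and contains the nonabelian group
$[B,B]$, so it cannot contain $z$.

If $\phi^m$ is inner, $m>0$, then exactly one element $z$ of $Ft^m$ centralizes
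$F$. It is central in $G$ and transverse, and we use the graph of groups that
consists of one black vertex.

If $\phi$ grows linearly, then some power $\phi^m$ is represented by an
efficient Dehn twist, whose Bass-Serre tree $T$ is invariant under the
centralizer of $\phi^m$ in $\Out(F)$ \cite{CL,KLV} (see also \cite{AM}). Thus,
the action of $F$ on $T$ extends to $G$, and it has the following properties.
The quotient $F\backslash T$ is finite. The vertex stabilizers $F_v$ are
nonabelian, and the edge stabilizers $F_e$ are infinite cyclic. For each vertex
$v$, a unique element $z_v\in Ft^m$ centralizes $F_v$. If an edge $e$ joins $v$
and $w$, then $z_vz_w^{-1}$ is a nontrivial element of $F_e$.

The element $z_v$ fixes $v$, the only vertex fixed by $F_v$, and by uniqueness
it is central in $G_v$. It is transverse, so $\psi(z_v)=0$. If $e$ joins $v$ and
$w$, then $\psi$ vanishes on $z_vz_w^{-1}$, and hence on $F_e$. Moreover,
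$z_v\in F_ez_w$ fixes $w$, so $\langle F_e,z_v\rangle$ is a subgroup of finite
index in the stabilizer of the midpoint of $e$. Therefore, $\psi$ vanishes on
this stabilizer. Now subdivide $T$, colour the old vertices black and the
midpoints white, and apply Proposition~\ref{twist}.
\end{proof}

\subsubsection{Hyperbolic mapping tori}

The class {\em dual} to an HNN decomposition of $G$ is the one that vanishes on
the vertex group and maps the stable letter to $1$. Let $W\subset H^1(G;\R)$ be
the span of the classes dual to HNN decompositions over $\Z$. Each of these is a
twist class: subdivide the loop, colour the new vertex black, and use
Lemma~\ref{tree}. Hence, $W\subset N$.

\begin{prop}\label{criterion}
Let $G$ be hyperbolic. If $W=N$, then $G$ has only finitely many monodromies of
each rank. If $W\neq N$, then $G$ has infinitely many monodromies of every rank
in which it has one.
\end{prop}

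\begin{proof}
The first claim follows from Proposition~\ref{twist}. For the second, we use a
theorem of Rips and Sela \cite{RS}: in the automorphism group of a one-ended
torsion-free hyperbolic group, the inner automorphisms and the Dehn twists of
one-edge splittings over $\Z$ generate a subgroup of finite index. A Dehn twist
of an amalgam acts trivially on $H^1(G;\R)$, and a Dehn twist of an HNN
extension changes each class by a multiple of the dual class. So every
$\Aut(G)$-orbit has finite image in $H^1(G;\R)/W$.

Let $\beta$ be a fibration, and choose $\psi\in N_\Z\setminus W$. The classes
$\beta$ and $\psi$ are linearly independent, so they are dependent modulo only
finitely many primes. If $k$ is divisible by all these primes, then
$\beta+k\psi$ is surjective. By Lemma~\ref{line} it is a fibration, and it has
the same rank as $\beta$. These fibrations have distinct images in
$H^1(G;\R)/W$.
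\end{proof}

\begin{prop}\label{lowrank}
Let $\phi$ be atoroidal.
\begin{enumerate}
\item If $\phi$ is fully irreducible, then $N=0$.
\item If $F$ has rank at most four, then $W=N$.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}
\item Suppose that $\psi:G\to\Z$ is surjective and null. By
\cite[Corollary 1.5]{JKS}, $\psi$ is dual to an HNN decomposition over a
finitely generated subgroup $C$ with
$b_1^{(2)}(C)=b_1^{(2)}(\ker\psi)=0$. The group $C$ is neither trivial nor
cyclic, since $G$ has no such splitting. By \cite{FH}, it has a finite
aspherical presentation and $\chi(C)\leq0$. As $\chi(C)=b_2^{(2)}(C)\geq0$, we
get $\chi(C)=0$. But Mutanguha \cite{Mut} proved that if $\phi$ is atoroidal and
fully irreducible, then every finitely generated noncyclic subgroup of $G$ with
vanishing Euler characteristic has finite index. This contradicts
$C\subset\ker\psi$.

\item A free group of rank one or two has no atoroidal automorphism. Hence,
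periodic free factors have rank at least three, and atoroidal automorphisms of
rank three are fully irreducible. By Part~1, we may assume that
$F=A\ast\langle s\rangle$, where $A$ has rank three and its conjugacy class is
periodic. The normalizer of $A$ in $G$ has the form
$P=A\rtimes\langle r\rangle$, and $rsr^{-1}\in As^{\pm1}A$ by
\cite[Lemma 3.2.1]{BFH}. So $r^2sr^{-2}=asa'$ for some $a,a'\in A$, that is,
\[
s^{-1}(a^{-1}r^2)s=a'r^2.
\]
Thus, the finite index normal subgroup $G'=\langle F,r^2\rangle$ is an HNN
extension of $P'=\langle A,r^2\rangle$ over $\Z$. Let $T$ be its Bass-Serre
tree.

The monodromy of $P'$ is atoroidal of rank three, hence fully irreducible. So
$tP't^{-1}$ fixes a vertex of $T$. Since $F$ is transitive on the vertices of
$T$, the free factor $\phi(A)$ is conjugate in $F$ into $A$, and therefore to
$A$. It follows that $G=\langle P,s\rangle$.

Now let $\psi\in N_\Z$, and let $\alpha$ be the fibration with kernel $F$ and
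$\alpha(t)=1$. For $p>0$, the class $\beta=p\alpha+q\psi$ is fibred on $G$, and
hence on $G'$. By Lemma~\ref{tree}, $\beta$ is nonzero on $P'$, and
$P'\cap\ker\beta$ is a free factor of $G'\cap\ker\beta$. So $\beta$ is fibred on
$P'$. By Lemma~\ref{line}, $\psi$ restricts to a null class of $P'$. By Part~1
it vanishes on $P'$, and hence on $P$. If $rsr^{-1}\in As^{-1}A$, then
$\psi(s)=-\psi(s)$ and $\psi=0$. Otherwise, $G$ is an HNN extension of $P$ over
$\Z$ with stable letter $s$, and $\psi\in W$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Infinitely many monodromies}

\subsubsection{Hyperbolic mapping tori without splittings over $\Z$}

Let $\lambda$ be an atoroidal, fully irreducible automorphism of a free group
$A$, and let $u,v\in A$ be nontrivial. Let $F=A\ast\langle x,y\rangle$, and
define $\phi_k$ for $k\in\Z$ by
\[
\phi_k|_A=\lambda,\qquad \phi_k(x)=y,\qquad
\phi_k(y)=u\,yx^{-1}y\,\lambda^k(v).
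\]
The image of $\phi_k$ contains $A$ and $y$, and therefore $x$, so $\phi_k$ is an
automorphism. Let $\phi=\phi_0$ and $G=M_\phi$.

\begin{prop}\label{hypfamily}
The group $G$ is hyperbolic and does not split over $\Z$. It is isomorphic to
$M_{\phi_k}$ for all $k$, and each conjugacy class of $\Out(F)$ contains
$\phi_k$ for only finitely many $k$.
\end{prop}

\begin{proof}
{\em Step 1: $\phi$ is atoroidal.} No nontrivial conjugacy class in the free
factor $A$ is periodic, so we consider a conjugacy class $w$ that does not meet
$A$. We write it as a reduced cyclic word $e_1g_1\cdots e_rg_r$. Here the
{\em letters} $e_i$ lie in $\{x^{\pm1},y^{\pm1}\}$, the {\em gaps} $g_i$ lie in
$A$, and $g_i\neq1$ if $e_{i+1}=e_i^{-1}$ (indices modulo $r$). Let
\[
\bar u=\lambda^{-1}(u^{-1}),\qquad \bar v=\lambda^{-1}(v^{-1}),\qquad
U=x^{-1}\bar uy,\qquad V=y\bar vx^{-1}.
\]
Whenever a letter $x^{\pm1}$ of $w$ lies in a subword $U^{\pm1}$ or $V^{\pm1}$,
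we choose one such subword and attach the letter to the $y^{\pm1}$ in it. This
divides $w$ into {\em blocks} separated by gaps. Up to inversion, the blocks and
their images under $\phi$ are as follows.
\[
\begin{array}{c|ccccc}
\text{block} & x & y & U & V & Z=x^{-1}\bar uy\bar vx^{-1}\\ \hline
\text{image} & y & uyx^{-1}yv & x^{-1}yv & uyx^{-1} & x^{-1}
\end{array}
\]
A block can end in six ways, and the way it ends determines the end of its
image.
\[
\begin{array}{c|cccccc}
\text{block} & x\text{ alone} & x^{-1}\text{ alone} & y & y^{-1} &
x\text{ attached} & x^{-1}\text{ attached}\\ \hline
\text{image} & y & y^{-1} & yv & y^{-1}u^{-1} & x & x^{-1}
\end{array}
\]

We claim that no letters cancel between the images of consecutive blocks $B$ and
$B'$ separated by a gap $g$. If $B$ and $B'^{-1}$ end in the same way, then
$g\neq1$, and the new gap is a conjugate of $\lambda(g)\neq1$. Otherwise, by the
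second table, cancellation can only occur at a subword $ygx^{-1}$ with
$v\lambda(g)=1$, at a subword $x^{-1}gy$ with $\lambda(g)u=1$, or at the inverse
of such a subword, where in each case $x^{\pm1}$ is alone in its block. These
subwords are $V^{\pm1}$ and $U^{\pm1}$, so that letter would have been attached.
This proves the claim.

Let $\ell(w)$ and $\ell'(w)$ be the numbers of letters $y^{\pm1}$ and $x^{\pm1}$
in $w$, let $\delta=\ell-\ell'$, and let $\nu(w)$ be the number of blocks
$x^{\pm1}$. The first table gives
\[
\ell'(\phi(w))=\ell(w),\qquad \delta(\phi(w))=\delta(w)+2\nu(w).
\]
Now suppose that $w$ is periodic. Then $\nu=0$ and $\delta$ is constant on its
orbit. Since $\delta(\phi(w))=\ell(\phi(w))-\ell(w)$, this constant is zero.
There is no block $y^{\pm1}$ in $w$, because the middle letter of its image
would be a block of $\phi(w)$ (note that $\bar u,\bar v\neq1$). As
$\delta(w)=0$, there is no block $Z^{\pm1}$ either. So all blocks of a periodic
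class are $U^{\pm1}$ or $V^{\pm1}$.

Applying this to both $w$ and $\phi^{-1}(w)$, we see that the letters of $w$ are
paired off in two ways: by the blocks of $w$, across nontrivial gaps, and by the
images of the blocks of $\phi^{-1}(w)$, across trivial gaps. In both pairings,
$y^{\pm1}$ is paired with $x^{\mp1}$. Hence, after inverting $w$ if necessary,
the letters alternate between $y$ and $x^{-1}$, and every other gap is trivial.
This means that $w$ is a power of $U$ or of $V$. The same must hold for
$\phi(w)$. As cyclic words, $\phi(U)=yvx^{-1}$ and $\phi(V)=x^{-1}uy$, so
$v=\bar v$ or $u=\bar u$. Then $\lambda^2$ fixes $v$ or $u$, a contradiction.

{\em Step 2: $G$ does not split over $\Z$.} Let $P=\langle A,t\rangle=M_\lambda$.
After eliminating $y=txt^{-1}$, we have
\begin{equation}\label{pres}
G=\langle~P,x~|~t^2xt^{-2}=u\,(txt^{-1})\,x^{-1}\,(txt^{-1})\,v~\rangle.
\end{equation}
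The relation can be rewritten as $pp'=q'q$, where
\[
p=t^{-1}u^{-1}t^2,\qquad q=t,\qquad p'=x(t^{-2}v^{-1}t)x^{-1},\qquad
q'=xt^{-1}x^{-1}.
\]
Note that $pq^{-1}$ and $p'q'^{-1}$ are nontrivial elements of $F$.

Suppose that $T$ is the Bass-Serre tree of a splitting over $\Z$. By
Lemma~\ref{tree}, neither $pq^{-1}$ nor $p'q'^{-1}$ fixes an edge. As $\lambda$
is fully irreducible, $P$ fixes a vertex $o$. Let $o'=xo$. Then $o'\neq o$,
because $P$ and $x$ generate $G$. Let $I=[o,o']$.

The elements $p,q$ fix $o$, and $p',q'$ fix $o'$. Since $pp'o=q'o$, the element
$p$ maps $[o,p'o]$ onto $[o,q'o]$. So $p'$ and $q'$ move $o$ by the same
distance, which implies that they fix the same subsegment of $I$. This
subsegment contains no edge, so it is $\{o'\}$. Hence, both $[o,p'o]$ and
$[o,q'o]$ begin with $I$, and $p$ fixes $I$. Similarly, $q$ maps $[o,p'^{-1}o]$
onto $[o,q'^{-1}o]$, so $q$ fixes $I$. Then $pq^{-1}$ fixes an edge, a
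contradiction.

{\em Step 3: The monodromies.} Substituting $x=x't^k$ in \eqref{pres} turns the
relation into
\[
t^2x't^{-2}=u\,(tx't^{-1})\,x'^{-1}\,(tx't^{-1})\,\lambda^k(v).
\]
So $G\cong M_{\phi_k}$, and $\phi_k$ is the monodromy of the fibration that
vanishes on $A$ and maps $t$ to $1$ and $x$ to $k$. These fibrations are
distinct. By Steps 1 and 2 and the theorem of Rips and Sela, $\Out(G)$ is
finite, so each $\Aut(G)$-orbit contains only finitely many of them.
\end{proof}

\subsubsection{Quadratic growth}\label{quadsec}

The previous construction needs rank at least five. To reach ranks three and
four, we start with a group that has a twist class, and we enlarge it so that
the class stays null but the twist does not extend. Let
\[
H=\langle~t,b~|~[t,btb^{-1}]=1~\rangle,\qquad t_i=b^itb^{-i}.
\]
Then $H=R\rtimes\langle b\rangle$, where $R$ is the right-angled Artin group
with generators $t_i$ and relations $[t_i,t_{i+1}]=1$, $i\in\Z$. Setting
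$a=t_{-1}t_0^{-1}$, we see that $H$ is also the mapping torus of the
automorphism $D:a\mapsto a$, $b\mapsto ba$ of the free group
$\langle a,b\rangle$.

Let $\theta$ be the automorphism of $H$ with $\theta(t)=t$ and $\theta(b)=bt$.
Let $\alpha_k:H\to\Z$ map $t$ to $1$ and $b$ to $k$, so that
$\alpha_k=\alpha_0\circ\theta^k$. Its kernel $A_k$ is free of rank two. Fix
$n\geq3$, and let
\[
g_0=t,\qquad g_j=t_{-1}^{j+1}t_3^{-j}\quad(1\leq j\leq n-2).
\]
Note that $\alpha_k(g_j)=1$ for all $j$ and $k$.

\begin{lem}\label{elements}
The elements $g_0,\ldots,g_{n-2}$ are pairwise nonconjugate in $H$, and so are
the elements $\theta^k(g_1)$, $k\in\Z$. For $j\geq1$, the centralizer of $g_j$
in $H$ is $\langle g_j\rangle$.
\end{lem}

\begin{proof}
The abelianization of $R$ has the $t_i$ as a basis, and conjugation by an
element of $Rb^i$ shifts this basis by $i$. This proves the first claim. It also
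shows that an element centralizing $g_j$ lies in $R$. The generators $t_{-1}$
and $t_3$ do not commute, and no generator commutes with both, so for $j\geq 1$
the centralizer of $g_j$ in $R$ is cyclic by the centralizer theorem of
Servatius \cite{Ser}. It is generated by $g_j$ because $\alpha_0(g_j)=1$.

Using $\theta^k(b)=bt^k$, one finds that $\theta^k$ fixes $t_{-1},t_0,t_1,t_2$
and maps $t_3$ to $t_1^kt_3t_1^{-k}$. So
$\theta^k(g_1)=t_{-1}^2t_1^kt_3^{-1}t_1^{-k}$. As before, two of these elements
can only be conjugate by an element of $R$. But $R$ retracts onto the free group
on $t_{-1},t_1,t_3$, where they are distinct cyclic words.
\end{proof}

Now let
\[
G=\langle~H,c_1,\ldots,c_{n-2}~|~c_j^{-1}tc_j=g_j,\ 1\leq j\leq n-2~\rangle.
\]
Each $\alpha_k$ extends to $G$, with arbitrary values on the $c_j$.

\begin{prop}\label{quadfamily}
For each $k\in\Z$, let $\beta_k:G\to\Z$ be any extension of $\alpha_k$. Then
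$\beta_k$ is a fibration of rank $n$, and each $\Aut(G)$-orbit contains
$\beta_k$ for only finitely many $k$.
\end{prop}

\begin{proof}
Let $T$ be the Bass-Serre tree of the given decomposition of $G$, and let $o$ be
the vertex with stabilizer $H$. The class $\beta_k$ maps every edge stabilizer
isomorphically onto $\Z$. So $K_k=\ker\beta_k$ acts with trivial edge
stabilizers, one orbit of vertices and $n-2$ orbits of edges. Hence, $K_k$ is
free of rank $n$, and $A_k$ is a free factor of it. The normalizer of $A_k$ in
$G$ is $H$, since $A_k$ fixes only $o$.

We claim that if $\beta_k(s)=1$, then any nonabelian subgroup $C$ of $K_k$ that
commutes with $s$ fixes a vertex. The group $C$ cannot preserve a line, as it
acts with trivial edge stabilizers. So $s$ is elliptic, and it suffices to show
that its fixed tree is bounded. If $s$ fixes an edge, then it generates the
stabilizer of this edge, and we may assume that $s=t$. By Lemma~\ref{elements},
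the only edges at $o$ fixed by $t$ are the edges $[o,hc_jo]$ with $h\in H$
centralizing $t$. By the same lemma, $g_j$ fixes just one edge at $o$ when
$j\geq1$. So $t=(hc_j)g_j(hc_j)^{-1}$ fixes just one edge at $hc_jo$. The fixed
tree of $t$ thus lies within distance one of $o$, which proves the claim.

Now suppose that $\beta_k\circ\sigma=\beta_l$ for some $\sigma\in\Aut(G)$. The
commutator subgroup $C$ of $\langle t_{-1},t_1\rangle$ is a nonabelian subgroup
of $A_l$ that commutes with $t$. By the claim, $\sigma(C)$ fixes a vertex. After
composing $\sigma$ with an inner automorphism, we have $\sigma(C)\subset A_k$.
Then $\sigma(A_l)$ and $A_k$ are free factors of $K_k$ of rank two with
nonabelian intersection. The intersection is a free factor of each of them, so
they are equal. Passing to normalizers gives $\sigma(H)=H$.

The $H$-conjugates of $g_0,\ldots,g_{n-2}$ are exactly those $s\in H$ with
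$\alpha_k(s)=1$ that lie in $gHg^{-1}$ for some $g\notin H$, and the same is
true with $l$ in place of $k$. So $\sigma$ permutes their conjugacy classes in
$H$. The automorphism $\rho=\theta^k\sigma\theta^{-l}$ of $H$ preserves
$\alpha_0$, and we conclude that $\theta^k(g_1)$ is conjugate to
$\rho(\theta^l(g_j))$ for some $j$.

An automorphism of $H$ that preserves $\alpha_0$ is determined by its
restriction to $A_0$, which commutes with $D$ in
$\Out(A_0)=\mathrm{GL}_2(\Z)$. The centralizer of $D$ is $\{\pm D^i\}$, so there
are at most two possibilities for $\rho$ up to inner automorphisms of $H$. By
Lemma~\ref{elements}, a given $l$ therefore allows at most $2(n-1)$ values of
$k$.
\end{proof}

If we choose $\beta_k(c_j)=0$ and identify $A_k$ with $\langle a,b\rangle$ by
means of $\theta^k$, then the monodromy of $\beta_k$ is
\begin{equation}\label{quadmono}
a\mapsto a,\qquad b\mapsto ba,\qquad c_j\mapsto c_j\,\theta^k(g_j)t^{-1},
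\end{equation}
where $\theta^k(g_j)t^{-1}\in\langle a,b\rangle$. It grows polynomially of
degree at most two, and the degree is exactly two by Proposition~\ref{linear}.

\subsection{Summary}

Putting these results together, we obtain our main theorem.

\begin{thm}\label{main}
Let $n\geq2$.
\begin{enumerate}
\item There is a group with infinitely many monodromies of rank $n$ if and only
if $n\geq3$. For each such $n$, these monodromies can be chosen to grow
quadratically. They cannot grow more slowly.
\item There is a hyperbolic group with infinitely many monodromies of rank $n$
if and only if $n\geq5$. For each such $n$, the group can be chosen to have
finite outer automorphism group and the Menger curve as its boundary.
\item Let $\phi$ be an atoroidal automorphism of a free group of rank $n$. Then
$M_\phi$ has finitely many monodromies of rank $n$ if and only if the kernel of
its Thurston seminorm is spanned by classes dual to HNN decompositions over
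$\Z$. In that case it has finitely many of every rank.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 combines Theorem~\ref{ranktwo} with Propositions \ref{linear} and
\ref{quadfamily}, and Part 3 is Proposition~\ref{criterion}. Together with
Proposition~\ref{lowrank}, Part 3 excludes $n\leq4$ in Part 2. Atoroidal, fully
irreducible automorphisms exist in every rank at least three \cite{GS,BH}, so
Proposition~\ref{hypfamily} applies to every $n\geq5$. Its group does not split
over $\Z$, and so its boundary is the Menger curve by \cite[Theorem 14]{KK}.
\end{proof}

\begin{cor}
The map $\phi\mapsto M_\phi$ from conjugacy classes in $\Out(F)$ to isomorphism
classes of groups is finite-to-one if and only if $F$ has rank at most two. Its
restriction to atoroidal classes is finite-to-one if and only if $F$ has rank at
most four.
\end{cor}

In particular, when $n\geq3$, one cannot in general recognize the automorphisms
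with a given mapping torus by testing for conjugacy against a finite list.

\section{Examples}\label{exsec}

We first make the automorphisms of Section~\ref{mainsec} explicit in the
smallest ranks.

\begin{ex}
\begin{enumerate}
\item For $n=3$, we can evaluate \eqref{quadmono} using $t_i=b^i(ba)^{-i}t$. The
result is the family
\[
a\mapsto a,\qquad b\mapsto ba,\qquad
c\mapsto c\,a^2ba^2ba^{k+2}bab^{-1}a^{-k-1}b^{-1}a^{-1}b^{-1}.
\]
These automorphisms lie in infinitely many conjugacy classes and have isomorphic
mapping tori.

\item The automorphism $\lambda:a\mapsto b$, $b\mapsto c$, $c\mapsto ab$ is
atoroidal and fully irreducible \cite{GS}. Its extensions to
$\langle a,b,c,x,y\rangle$ given by
\[
x\mapsto y,\qquad y\mapsto a\,yx^{-1}y\,\lambda^k(a)
\]
lie in infinitely many conjugacy classes and have the same hyperbolic mapping
torus.

\item Extending $\lambda^3$ by $s\mapsto sa$ gives an atoroidal automorphism of
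rank four whose mapping torus is an HNN extension over $\Z$
\cite[Section 2]{Bri02}. Here $N=W\neq0$, so there are infinitely many
fibrations of rank four, but only finitely many monodromies.
\end{enumerate}
\end{ex}

The fibrations in the first example can be realized on a single manifold. We
call two bundle projections $X\to S^1$ {\em equivalent} if they differ by
diffeomorphisms of $X$ and of $S^1$.

\begin{prop}
There is a closed smooth $4$-manifold that has infinitely many inequivalent
bundle projections to $S^1$ with fibre $\#^3(S^1\times S^2)$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{quadsec} with $n=3$. The group $H$ is the
fundamental group of the mapping torus $E$ of a Dehn twist of the one-holed
torus. By Stallings' fibration theorem \cite{Sta}, each $\alpha_k$ is induced by
a bundle projection $E\to S^1$ whose fibre is an orientable surface with free
fundamental group of rank two. Let $Y$ be the double of $E\times[0,1]$. Then
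$\pi_1Y=H$, and $\alpha_k$ is induced by a bundle projection $f_k:Y\to S^1$ with
fibre $\#^2(S^1\times S^2)$.

Choose disjoint embeddings $S^1\to Y$ representing $t$ and $g_1$, and an
orientation reversing isomorphism of their normal bundles over the identity of
$S^1$. Remove open tubular neighbourhoods of the two circles and use this
isomorphism to glue the two boundary components $S^1\times S^2$. The result is a
closed orientable manifold $X$ with $\pi_1X=G$.

The fibre of $f_k$ is connected and $\alpha_k(t)=\alpha_k(g_1)=1$, so the two
circles are homotopic to disjoint sections of $f_k$. In dimension four they are
then ambient isotopic to these sections. By uniqueness of tubular
neighbourhoods, we may assume that the normal discs lie in fibres. Then $f_k$
induces a bundle projection $X\to S^1$ with fibre $\#^3(S^1\times S^2)$, whose
cohomology class extends $\alpha_k$. By Proposition~\ref{quadfamily}, these
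classes lie in infinitely many $\Aut(G)$-orbits, even up to sign.
\end{proof}

\end{document}
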